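# Hysteresis and delay at a monodromic tangential singularity: global attraction, rapid oscillations and exact cyclicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novaes, Santana and Simpson showed that small hysteresis, or a small switching delay, creates an attracting limit cycle at a stable monodromic tangential singularity. Their cycle is unique among the orbits meeting a section that excludes the smallest amplitudes. We treat hysteresis and delay together, in a full neighbourhood independent of both. The cycle attracts every solution that is not rapidly oscillating, and its size obeys one uniform law. Sufficient hysteresis eliminates all rapid solutions, whereas pure delay always produces infinitely many rapid periodic orbits. For a class containing all second-order relay equations with such a singularity, we find all the periodic orbits of the delayed system and prove that every solution staying near the singularity converges to one of them. Finally, we determine the exact number of slow cycles that can bifurcate when the Lyapunov coefficients are unfolded.

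## 1. Introduction

### 1.1 Setting

Let $X^J=(f^J,g^J)$, $J\in\{L,R\}$, be $C^\infty$ vector fields near $0\in\mathbb R^2$, and let $\Sigma=\{x=0\}$. Up to the reflection $y\mapsto-y$, the origin is a *$(2k_L,2k_R)$-monodromic tangential singularity* exactly when
$$f^J(0,y)=a_Jy^{2k_J-1}+O(y^{2k_J}),\quad g^L(0)=b_L,\quad g^R(0)=-b_R,\qquad a_J,b_J>0.\tag{1}$$
Let $P^J$ be the half-return involution of $X^J$ on $\Sigma$, and put $D=P^L-P^R$. The Taylor coefficients $V_i$ of $D$ are the *Lyapunov coefficients*. The first nonzero one has even index [7] and is denoted $V_{2n}$. Put
$$k=\min(k_L,k_R),\qquad K=\max(k_L,k_R),\qquad d=K-k,$$
$$A=\sum_{J:\,k_J=k}a_J,\qquad B=\sum_{J:\,k_J=K}\frac{b_J}{a_J},\qquad S=\frac2{b_L}+\frac2{b_R}.$$

For hysteresis $h\ge0$ and delay $\mu\ge0$, not both zero, consider
$$\dot p(t)=X^{u(t-\mu)}(p(t)),\qquad p=(x,y).\tag{2}$$
The relay state $u(t)\in\{L,R\}$ has locally finitely many jumps, and is prescribed on $[-\mu,0]$. For $t>0$ we require $x\le h$ while $u=L$, and $x\ge-h$ while $u=R$. A jump $L\to R$ occurs only at $x=h$, and a jump $R\to L$ only at $x=-h$. Solutions are followed as long as they stay in a small fixed neighbourhood of $0$.

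A jump of $u$ is a *trigger*. It causes a *switch* of vector field a time $\mu$ later, at a point called a *corner*. A solution is *rapid* if every interval $(t,t+\mu]$, $t\ge0$, contains a trigger. A periodic solution is *slow* if consecutive triggers are more than $\mu$ apart. Convergence to a periodic orbit means that the corners and the times between switches converge.

### 1.2 Previous results

For $k_L=k_R=n=1$, the bifurcating cycle was obtained by Makarenkov [4] for hysteresis and by Simpson [10] for delay; the latter extends work of Li–Yu–Han and Kowalczyk. The best general result I know is the following.

**Theorem (Novaes–Santana–Simpson [6]).** *Let the fields be analytic, and let exactly one of $h,\mu$ be nonzero and small. Consider the section*
$$\{x=h,\ h^{1/(2K+1/2)}<y<\varepsilon\},\quad\text{respectively}\quad\{x=0,\ \mu^{1/(2d+3/2)}<y<\varepsilon\}.$$
*If $V_{2n}>0$, no periodic orbit meets it. If $V_{2n}<0$, exactly one does. This orbit is hyperbolic and attracting. To leading order, its amplitude is $(2Bh/|V_{2n}|)^{1/(2n+2K-1)}$, respectively $(AB\mu/|V_{2n}|)^{1/(2n+2d)}$, and its period is $S$ times its amplitude.*

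Bifurcation of several cycles under instantaneous switching is studied in [7, 8].

For first-order delayed relay equations, convergence to one of countably many periodic orbits is known [1, 2]. For $\alpha\ddot x=-\dot x+F(x)-\operatorname{sgn}x(t-\mu)$, Shustin, Fridman and Fridman [9] found periodic solutions of different frequencies, of which only the slow ones are stable. In general, the classification of solutions of second-order delayed relay systems is described in [3] as largely incomplete, and quasiperiodic solutions are found there numerically in a related model. The Poincaré–Bendixson theorem of [5] concerns smooth monotone feedback systems and does not cover (2).

### 1.3 New results

In each theorem, $h$ and $\mu$ are sufficiently small. The neighbourhood $\mathcal N$ of $0$ and all constants are independent of $h$, $\mu$ and $m$.

**Theorem 1 (a full neighbourhood, both perturbations).**

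(a) *Every rapid solution starting in $\mathcal N$ satisfies $|y|\le C\mu$ and $|x|\le C\mu^{2k}$ for $t\ge\mu$. If $h>C\mu^{2k}$, there are no such solutions.*

(b) *If $V_{2n}<0$, there is a hyperbolic slow periodic orbit $\Gamma_0$ that attracts every non-rapid solution starting in $\mathcal N$. It meets $\Sigma$ at ordinates $\pm r_*+O(r_*^2)$ and has period $Sr_*+O(r_*^2)$, where $r_*$ is the unique positive root of*
$$|V_{2n}|\,r^{2n+2K-1}=B\,(2h+A\mu\,r^{2k-1}).\tag{3}$$

(c) *If $D\ge0$ near $0$, for example if $V_{2n}>0$ or the origin is a centre, then every non-rapid solution starting in $\mathcal N$ leaves $\mathcal N$.*

Setting $\mu=0$ or $h=0$ recovers the two theorems of [6], without analyticity. If $V_{2n}<0$ and $h>C\mu^{2k}$, in particular for pure hysteresis, $\Gamma_0$ attracts **all** solutions starting in $\mathcal N$. Without enough hysteresis this fails.

**Theorem 2 (rapid orbits).** *Whatever the Lyapunov coefficients, for each integer $m\ge1$ with $h\le c(\mu/m)^{2K}$ there is a rapid periodic solution in $\mathcal N$ with two switches per period, whose period $T$ satisfies $|\mu/T-m|<1/2$.*

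Thus pure delay always creates infinitely many periodic orbits. When $k_L=k_R$, the threshold $h\asymp\mu^{2k}$ in Theorem 1(a) is sharp up to a constant.

**Theorem 3 (classification for pure delay).** *Let $h=0$ and assume*
$$k_L=k_R,\qquad \max(a_L/a_R,\ a_R/a_L)<3+2\sqrt3.\tag{4}$$

(a) *The rapid periodic orbits in $\mathcal N$ form exactly one sequence $\Gamma_1,\Gamma_2,\dots$. The orbit $\Gamma_m$ has period $\mu/m+O(\mu^2/m^3)$ and two corners, at ordinates $\pm\mu/(mS)+O(\mu^2/m^2)$.*

(b) *Every rapid solution starting in $\mathcal N$ converges to one of them.*

(c) *Every $\Gamma_m$ with $m\ge1$ is unstable.*

*In particular, if $V_{2n}<0$, every solution starting in $\mathcal N$ converges to one of $\Gamma_0,\Gamma_1,\Gamma_2,\dots$, and only $\Gamma_0$ is stable.*

Condition (4) holds whenever $f^L=f^R$. It therefore covers every equation $\ddot x=g(x,\dot x,\operatorname{sgn}x(t-\mu))$ with $g(\cdot,\cdot,\pm1)$ smooth and $g(0,0,-1)>0>g(0,0,1)$. I do not know whether (4) can be removed. The other theorems do not use it.

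**Theorem 4 (exact cyclicity).** *Let $X^L_\lambda,X^R_\lambda$ be a smooth family satisfying (1) with fixed $k_L,k_R$. Let $V_{2n}$ be the first nonzero Lyapunov coefficient at $\lambda=0$, and put*
$$n^*=\begin{cases}n,&(-1)^nV_{2n}>0,\\ n-1,&(-1)^nV_{2n}<0.\end{cases}$$
*For small $(\lambda,h,\mu)$, at most $n^*$ slow periodic orbits lie in $\mathcal N$, counted with multiplicity. Every pair with first nonzero coefficient $V_{2n}$ belongs to a family in which $n^*$ hyperbolic slow cycles bifurcate from $0$, both under pure hysteresis and under pure delay.*

These cycles alternate in stability. So repelling cycles, which cannot occur in the setting of [6], do occur in families.

The main new tool is the Lyapunov function (16). Counting zeros over a delay interval is a standard device [2, 5, 9]. So is the observation behind Theorem 2, that a $T$-periodic solution persists when the delay changes by a multiple of $T$ (see [3]). Theorem 4 uses the classical derivation–division argument.

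## 2. First integrals and a dichotomy

In Sections 2 and 3, all constructions depend smoothly on $\lambda$ when a family is given.

Rotation by $\pi$ exchanges $L$ and $R$, preserves the form (1), and replaces $D(y)$ by $D(-y)$. So every statement has a mirror image, and we may assume $k_L=k$ and $k_R=K$.

Put $\sigma_R=1$ and $\sigma_L=-1$. Near $0$ the orbits of $X^J$ are graphs over the $y$-axis. Let $H^J$ be the first integral with $H^J(x,0)=\sigma_Jx$, and write
$$H^J=\sigma_J\,x\,U_J(x,y)+\Phi_J(y),\qquad U_J(0,0)=1.$$
Restricting $X^JH^J=0$ to $\Sigma$ gives $\Phi_J'(y)=(a_J/b_J)\,y^{2k_J-1}(1+O(y))$. Hence
$$\Phi_J=c_J\zeta_J^{2k_J},\qquad c_J=\frac{a_J}{2k_Jb_J},$$
where $\zeta_J(y)=y+O(y^2)$ is smooth and $\zeta_J\circ P^J=-\zeta_J$. We use three facts, valid near $0$.

**(F1)** On an orbit of $X^J$, the quantity $\sigma_Jx$ has the sign of $H^J-\Phi_J(y)$. In particular, the orbit meets $\Sigma$ at most twice.

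**(F2)** If $H^L\ge0$, $x\ge0$ and $y\ne0$, then $f^L$ and $X^LH^R$ have the sign of $y$. Indeed $x=O(y^{2k_L})$, so $f^L=a_Ly^{2k_L-1}(1+O(y))$ and
$$X^LH^R=(1+O(y))f^L+\big(\Phi_R'(y)+O(y^{2k_L})\big)g^L.$$

**(F3)** Along a solution, $\dot x=\gamma(t)x+f^J(0,y)$, where $J=u(t-\mu)$ and $\gamma$ is bounded. Thus the derivative of $xe^{-\int\gamma}$ has the sign of $y$.

By (F1) and the method of steps, triggers cannot accumulate in forward time. For $h=0$ the positive triggers are exactly the sign changes of $x$.

### The return map

Call a solution *clean* at time $t$ if $p(t)=(0,y)$ with $y>0$, and $u=L$ on an interval $(t',t)$ of length greater than $\mu$.

From a clean point, $x$ increases along $X^L$ by (F2). The solution reaches $x=h$ and continues for time $\mu$ to a corner $q$. Define $\kappa_+(y)>0$ by
$$\Phi_R(\kappa_+(y))=H^R(q).\tag{5}$$
By (F2), $\kappa_+(y)\ge y$, and $\kappa_+(y)$ is nondecreasing in $h$ and in $\mu$.

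By (F1), the solution then follows $X^R$ in $\{x>0\}$ to the point $(0,P^R(\kappa_+(y)))$. The mirror construction gives a map $\kappa_-$ on negative ordinates, with $\kappa_-(y)\le y$. The solution is next clean at the ordinate
$$\Pi(y)=P^L\circ\kappa_-\circ P^R\circ\kappa_+(y).$$
Triggers following a clean point are more than $\mu$ apart. Also, $\Pi(y)\to0$ as $(y,h,\mu)\to0$.

**Lemma 5.** *Theorem 1(a) holds. Every non-rapid solution starting near $0$ becomes clean, at an ordinate that tends to $0$ uniformly as $(p(0),h,\mu)\to0$.*

*Proof.* Let $t_1<t_2<\cdots$ be the positive triggers, and put $t_0=0$.

Suppose $j\ge1$ and $t_{j+2}-t_j\le2\mu$. At $t_j,t_{j+1},t_{j+2}$ the function $x$ takes the values $\pm h,\mp h,\pm h$, so it has two distinct zeros in $[t_j,t_{j+2}]$. By (F3), $y$ also vanishes there. Hence $|y|\le C\mu$ on this interval. Integrating (F3) from a zero of $x$ gives $|x|\le C\mu^{2k}$, and therefore $h\le C\mu^{2k}$. This proves Theorem 1(a).

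For a non-rapid solution, let $i$ be the first index with no trigger in $(t_i,t_i+\mu]$. The estimate just proved gives $|p(t)|\le|p(0)|+C\mu$ for $t\le t_i+\mu$. By symmetry, suppose that $u=L$ just after $t_i$.

From time $t_i+\mu$ the solution follows an orbit of $X^L$. That orbit has $x>h$ once $y>0$ and $\Phi_L(y)>H^L+2h$. So the next trigger $t_{i+1}$ occurs near $0$.

We claim that this orbit stays in $\{x>0\}$ after $t_{i+1}$. For $h=0$ this follows from (F1), since $x$ changes from negative to positive. For $h>0$, a later intersection with $\Sigma$ would force $H^L\ge0$ and $y(t_{i+1})<0$, by (F1). Then $\dot x(t_{i+1})<0$ by (F2). This is impossible, because $x\le h$ just before $t_{i+1}$.

The corner at time $t_{i+1}+\mu$ therefore has $x>0$, and so $H^R>0$. The solution follows $X^R$ to the negative $y$-axis, where it is clean in the mirror sense. Half a turn later it is clean. Each of these finitely many arcs tends to $0$ with $(p(0),h,\mu)$. ∎

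## 3. Slow orbits: Theorems 1 and 4

Use the coordinate $r=\zeta_R(y)$ on the positive $y$-axis, and put
$$\Delta(r)=\zeta_L(\Pi(y))-\zeta_L(y),\qquad \alpha=hr^{-2K},\qquad\beta=\mu r^{-2d-1}.$$
Let $\Delta_0$ denote $\Delta$ for $h=\mu=0$. With $\psi=\zeta_L\circ\zeta_R^{-1}$,
$$\Delta_0(r)=\zeta_L(P^Ly)-\zeta_L(P^Ry)=-\psi(r)-\psi(-r).\tag{6}$$
Thus $\Delta_0$ is smooth and **even**, vanishes at $0$, and equals $D(y)(1+O(y))$.

**Lemma 6.**

(i) *There are smooth functions $\mathcal A,\mathcal B$ of $(r,\alpha,\beta,\lambda)$, equal to $2B$ and $AB$ at the origin, such that for small values of these variables*
$$\Delta=\Delta_0+r\alpha\mathcal A+r\beta\mathcal B.\tag{7}$$

(ii) *For each small $\delta>0$ there is $r_0>0$ such that, for small $h,\mu,\lambda$, we have $\Pi(y)\ge(1+c\delta)y$ whenever $0<r\le r_0$ and $\alpha+\beta\ge\delta$.*

*Proof.* (i) Write $F\simeq G$ if $F-G=\alpha F_1+\beta F_2$, where $F_1,F_2$ are smooth in $(y,\alpha,\beta,\lambda)$ and vanish at the origin.

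Scale the abscissa by $y^{2k_L}$, and the ordinate and time by $y$. By (1), the rescaled field $X^L$ is smooth in the parameter $y$, including at $y=0$. So its trajectory from $(0,y)$ is, at time $yt$, at the point
$$\big(y^{2k_L}\,t\,\mathsf a,\ \ y(1+t\,\mathsf b)\big),$$
where $\mathsf a,\mathsf b$ are smooth in $(y,t,\lambda)$ and equal $a_L,b_L$ at the origin.

Solve $t\,\mathsf a=h/y^{2k_L}$ by the implicit function theorem, and add $\mu/y$. This shows that the corner $q$ is reached at $t=y^{2(K-k_L)}\chi$, with $\chi$ smooth and
$$\chi\simeq\alpha/a_L+y^{2(k_L-k)}\beta.$$
In particular, $q$ has abscissa $y^{2K}\chi\,\mathsf a$.

Now put $\kappa_+=yZ$ in (5) and divide by $y^{2k_R}$. The resulting equation is smooth, and its $Z$-derivative at $Z=1$ and the origin is $a_R/b_R$. Hence $Z$ is smooth and
$$Z-1\simeq\Big(\frac{b_L}{a_L}y^{2(K-k_L)}+\frac{b_R}{a_R}y^{2(K-k_R)}\Big)a_L\chi\simeq B\big(\alpha+a_Ly^{2(k_L-k)}\beta\big).\tag{8}$$
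The mirror formula holds for $\kappa_-$.

Each of the four maps composing $\Pi$ multiplies the ordinate by a smooth factor equal to $\pm1$ at the origin. So the values of $\alpha,\beta$ for $\kappa_-$ differ from the original ones by smooth factors equal to $1$ at the origin. It follows that $\Delta/r$ is smooth. The two contributions (8) add, giving $(\Delta-\Delta_0)/r\simeq2B\alpha+AB\beta$.

(ii) Since $k_L=k$, (8) gives $\kappa_+(y)\ge(1+2c\delta)y$ when $\alpha+\beta=\delta$. By monotonicity in $h$ and $\mu$, the same holds when $\alpha+\beta\ge\delta$. The map $\kappa_-$ does not decrease moduli, and $P^L,P^R$ are decreasing. Hence
$$\Pi(y)\ge P^LP^R\big((1+2c\delta)y\big)=(1+2c\delta)y+O(y^2).$$
This proves (ii) for small $r_0$. ∎

Choose $\delta$ small, then $r_0$ small, and then $\mathcal N$ and the bounds on $h,\mu,\lambda$. By Lemma 5, we can arrange that every non-rapid solution starting in $\mathcal N$ becomes clean with $r<r_0$. We also take $\mathcal N\cap\Sigma\subset\{r<r_0\}$.

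Let $r_1$ be the value of $r$ at which $\alpha+\beta=\delta$. It tends to $0$ with $(h,\mu)$. Put $I=[r_1,r_0]$.

The operator $\Theta=r\,d/dr$ acts on functions of $(r,\alpha,\beta,\lambda)$ as the vector field
$$r\partial_r-2K\alpha\partial_\alpha-(2d+1)\beta\partial_\beta,$$
which vanishes at the origin. Hence, for each fixed $i\ge0$, on $I$,
$$\Theta^i(\Delta-\Delta_0)=r\alpha\big[2B(1-2K)^i+o(1)\big]+r\beta\big[AB(-2d)^i+o(1)\big].\tag{9}$$
Here $o(1)$ is uniformly small with $\delta,r_0,\lambda$.

In particular, $\Pi'>0$ on $I$. By Lemma 6(ii), every orbit of $\Pi$ starting below $r_1$ enters $I$, and $\Delta(r_1)>0$. From then on the orbit is monotone, so it either converges to a zero of $\Delta$ in $I$ or passes $r_0$. Slow periodic orbits in $\mathcal N$ therefore correspond to zeros of $\Delta$ in $I$.

**Proof of Theorem 1(b) and (c).** If $D\ge0$, then $\Delta>0$ on $(0,r_0]$ by Lemma 6. Every orbit of $\Pi$ passes $r_0$, which proves (c).

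Let $V_{2n}<0$. For small $h,\mu$ we have $\Delta(r_1)>0>\Delta(r_0)$, so $I$ is invariant. Since $\Theta\Delta_0/\Delta_0=2n+O(r)$, formula (9) gives
$$\Theta\big(\Delta/|\Delta_0|\big)=|\Delta_0|^{-1}\big(\Theta-2n+O(r)\big)(\Delta-\Delta_0)<0.$$
So $\Delta$ has exactly one zero $\bar r$ in $I$, and $\Delta'(\bar r)<0$. The corresponding fixed point has multiplier in $(0,1)$ and attracts all of $(0,r_0]$. This gives $\Gamma_0$.

At $\bar r$, (7) yields $\alpha+\beta=O(\bar r^{2n-1})=O(\bar r)$. Put
$$F(r)=B(2h+A\mu r^{2k-1})\,r^{1-2n-2K}.$$
Then (7) gives $F(\bar r)=|V_{2n}|(1+O(\bar r))$. Since $F(r_*)=|V_{2n}|$ and $\Theta\log F\le-2$, we get $\bar r=r_*+O(r_*^2)$.

Because $\alpha+\beta=O(\bar r)$, both corners and both intersections with $\Sigma$ have ordinates $\pm\bar r+O(\bar r^2)$. On the two arcs, $|\dot y|=b_J+O(\bar r)$. This gives the period. ∎

**Proof of Theorem 4.** *Upper bound.* By evenness,
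$$\Delta_0=\sum_{i=1}^{n-1}v_i(\lambda)r^{2i}+r^{2n}v(r,\lambda),\qquad v(0,0)=V_{2n}.$$
The operator $\prod_{i=1}^{n-1}(\Theta-2i)$ maps $\Delta_0$ to $r^{2n}\tilde v(r,\lambda)$, with $\tilde v$ smooth and $\tilde v(0,0)\ne0$. Hence
$$\mathcal L=\big(\Theta-2n-\Theta\tilde v/\tilde v\big)\prod_{i=1}^{n-1}(\Theta-2i)$$
annihilates $\Delta_0$. Since $\Theta\tilde v/\tilde v=O(r)$, (9) gives on $I$
$$(-1)^n\mathcal L\Delta=r\alpha\Big[2B\prod_{i=1}^n(2K-1+2i)+o(1)\Big]+r\beta\Big[AB\prod_{i=1}^n(2d+2i)+o(1)\Big]>0.$$
Each factor of $\mathcal L$ has the form $F\mapsto rG\,(F/G)'$, with $G$ nonvanishing on $I$. By Rolle's theorem, $\Delta$ has at most $n$ zeros in $I$, counted with multiplicity.

Moreover, $\Delta(r_1)>0$ and $\Delta(r_0)$ has the sign of $V_{2n}$. So the number of zeros is odd if $V_{2n}<0$ and even if $V_{2n}>0$. It is therefore at most $n^*$.

*Sharpness.* We may assume $n^*\ge1$. Keep $X^R$ fixed, and pull $X^L$ back by $(x,y)\mapsto(x,\varphi_\lambda(y))$, where
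$$\zeta_L\circ\varphi_\lambda=\zeta_L-\tfrac12\sum_{i=1}^{n-1}\lambda_i\zeta_R^{2i}.$$
This preserves (1). By (6), it adds $\sum\lambda_ir^{2i}$ to $\Delta_0$.

Let $\rho=2K-1$ for hysteresis and $\rho=2d$ for delay. Consider the $n^*+1$ powers $z^{-\rho},z^2,z^4,\dots,z^{2n}$, with $z^2$ omitted if $n^*=n-1$. Some nontrivial combination of them vanishes at $z=1,\dots,n^*$. By Descartes' rule of signs, these zeros are simple, and the coefficients are nonzero and alternate in sign. Normalise the combination as
$$Q(z)=V_{2n}z^{2n}+\sum_{i=1}^{n-1}\Lambda_iz^{2i}+\Lambda_0z^{-\rho}.$$
Then $\Lambda_0$ has the sign of $(-1)^{n^*}V_{2n}$, which is positive.

Take $\lambda_i=\Lambda_i\varepsilon^{2n-2i}$. Set $2Bh$, respectively $AB\mu$, equal to $\Lambda_0\varepsilon^{2n+\rho}$. By (7), $\varepsilon^{-2n}\Delta(\varepsilon z)\to Q(z)$ in $C^1$ on compact subsets of $(0,\infty)$ as $\varepsilon\to0^+$. This gives $n^*$ hyperbolic cycles of alternating stability. ∎

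## 4. Rapid orbits: Theorem 2

Fix a small $\varepsilon>0$. Put $s=\mu/(mS)$, and assume $h\le\varepsilon s^{2K}/2$. Consider the points
$$q=(s^{2K}X,\ sY),\qquad |X|\le\varepsilon,\quad \tfrac12\le Y\le\tfrac32.$$

**A family of loops.** We seek $q'=(s^{2K}X',-sY')$ with $H^J(q')=H^J(q)$ for both $J$. After division by $s^{2k_J}$, these equations are smooth in $s$. At $s=0$ they read
$$X'+c_RY'^{2K}=X+c_RY^{2K},\qquad -\iota X'+c_LY'^{2k}=-\iota X+c_LY^{2k},$$
where $\iota=1$ if $k=K$ and $\iota=0$ otherwise. The solution $(X',Y')=(X,Y)$ is nondegenerate. So for small $s$ there is a smooth solution $(X',Y')=(X,Y)+O(s)$.

The $R$-arc from $q$ to $q'$ and the $L$-arc from $q'$ to $q$ form a loop. Their durations are $2sY/b_J+O(s^2)$, so the loop has period $T=sSY+O(s^2)$.

**Its triggers.** On the part of the loop in the strip $|x|\le2\varepsilon s^{2K}$, we have $\Phi_J(y)=\Phi_J(sY)+O(\varepsilon s^{2K})$. Hence $|y|=s(Y+O(\varepsilon+s))$ there, and $\dot x$ has the sign of $y$.

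The loop meets $y=0$ at $x=-H^L(q)$ and $x=H^R(q)$, on opposite sides of the strip. It therefore crosses the strip exactly twice: rightwards through $q$, and leftwards through $q'$. Each crossing takes time $O((\varepsilon+s)s)$.

Let $\ell$ be the signed time from $x=h$ to $q$ in the first crossing. Let $\ell'$ be the signed time from $x=-h$ to $q'$ in the second. Both are continuous in $(X,Y)$. By periodicity, the loop solves (2) if
$$\ell-\ell'=0,\qquad \ell+mT-\mu=0.$$

**Solving these equations.** For small $s$, we have $\ell>0>\ell'$ when $X=\varepsilon$, and $\ell<0<\ell'$ when $X=-\varepsilon$. Also
$$\ell+mT-\mu=\mu\big(Y-1+O(\varepsilon+s)\big),$$
which is negative at $Y=\frac12$ and positive at $Y=\frac32$. The Poincaré–Miranda theorem gives a solution.

All estimates are uniform in $m$, because $s\le\mu/S$. Since $|\ell|$ is small compared with both arc durations, we have $|\mu/T-m|<\frac12$. For the same reason, each arc lasts less than $T-|\ell|\le\mu$, so the solution is rapid. ∎

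## 5. Classification: Theorem 3

From now on $h=0$ and (4) holds. The symbol $o(\cdot)$ refers to arcs shrinking to the origin, and never depends on $m$. By Theorem 1(a), rapid solutions have size $O(\mu)$ for $t\ge\mu$.

### 5.1 Rapid solutions eventually interlace

Let $\theta_0<\theta_1<\cdots$ be the sign changes of $y$ along a rapid solution. There are infinitely many, by (F3). No $\theta_j$ is a switch, since $y$ has a strict extremum at each switch. No $\theta_j$ is a trigger, since $xe^{-\int\gamma}$ has a strict extremum at $\theta_j$.

Each interval $(\theta_j,\theta_{j+1})$ contains at least one switch, because $y$ is monotone on each arc. It contains at most one trigger, by (F3).

Let $\nu_j$ be the number of triggers in $(\theta_j-\mu,\theta_j]$. Then $\nu_{j+1}-\nu_j$ is the number of triggers minus the number of switches in $(\theta_j,\theta_{j+1})$. So $\nu_j$ is nonincreasing, and hence eventually constant.

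Once it is constant, $(\theta_j,\theta_{j+1})$ contains exactly one trigger $t_j$ and one switch $s_j$. Both are of type $L\to R$ if $y>0$ there, and of type $R\to L$ otherwise. Hence the constant is an even number $2m$, and $m\ge1$ because the solution is rapid.

The $2m$ triggers counted by $\nu_j$ cause the switches $s_j,\dots,s_{j+2m-1}$. So $s_{j+2m}=t_j+\mu$. With $\tau_j=s_{j+1}-s_j$ and $\ell_j=s_j-t_j$, we obtain
$$\tau_{j+2m}=\tau_j+\ell_j-\ell_{j+1},\qquad \mu=\ell_j+\tau_j+\dots+\tau_{j+2m-1}.\tag{10}$$

In this regime, $R$-arcs cross $y=0$ with $x>0$, and $L$-arcs cross it with $x<0$. So all corners lie in
$$W=\{H^L>0,\ H^R>0\}\subset\{|x|\le Cy^{2k},\ y\ne0\}.$$
Define the *lag* of a point $p\in W$ with $y>0$ as follows:

- If $x\ge0$, it is the time taken by $X^L$ from the positive $y$-axis to $p$.
- If $x\le0$, it is minus the time taken by $X^R$ from $p$ to the positive $y$-axis.

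For $y<0$ use the mirror definition. Then $\ell_j$ is the lag of $p(s_j)$.

Call an arc of $X^J$ *admissible* if it joins two points of $W$ on opposite sides of $y=0$.

### 5.2 Loops with equal lags

Scale $x$ by $s^{2k}$, and $y$ and time by $s$. The rescaled fields and first integrals are smooth in $s$. At $s=0$ they are those of the *model*
$$X^J=(a_Jy^{2k-1},\,-\sigma_Jb_J),\qquad H^J=\sigma_Jx+c_Jy^{2k}.$$

In rescaled units, consider two points with ordinates $Y_+$ and $-Y_-$ and lags $\ell_+$ and $\ell_-$, where $(s,Y_+,Y_-,\ell_+,\ell_-)$ is near $(0,1,1,0,0)$. We write $\mathcal R$ for any Lipschitz function of these five variables that vanishes at this base point, and whose Lipschitz constant in the last four variables tends to $0$ as the neighbourhood shrinks.

Put $\bar a=(a_L+a_R)/2$ and $\tilde a=(a_L-a_R)/2$. The abscissa of the upper point vanishes for $\ell_+=0$. It is smooth on each of the sides $\ell_+\ge0$ and $\ell_+\le0$, with $\ell_+$-derivatives $a_L$ and $a_R$ respectively at the base point. So it equals $\bar a\ell_++\tilde a|\ell_+|+\mathcal R$. Likewise, the lower abscissa is $-\bar a\ell_-+\tilde a|\ell_-|+\mathcal R$.

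Consequently, the two points lie on one orbit of $X^J$ if and only if
$$\sigma_J\frac{a_J}{b_J}(Y_--Y_+)=\bar a(\ell_++\ell_-)+\tilde a\big(|\ell_+|-|\ell_-|\big)+\mathcal R.\tag{11}$$
The arc between them then has duration
$$(Y_++Y_-)/b_J+\mathcal R.\tag{12}$$

Impose (11) for both $J$, with $Y_+=1$ and $\ell_+=\ell_-=\ell$. The absolute values cancel, and the linear part in $(Y_--1,\ell)$ is invertible. The contraction principle gives a solution that is Lipschitz in $s$ and equals $(0,0)$ at $s=0$.

Return to the original units and write $w$ for $s$. For each small $w>0$ we have found a two-arc loop $\mathcal C(w)$. Its corners have ordinates $w$ and $-\eta(w)$ and a common lag $\ell^*(w)$. Its arcs have durations $\tau_J^*(w)$. Each of these functions is $w$ times a Lipschitz function, so almost everywhere
$$\eta'=1+O(w),\qquad (\ell^*)'=O(w),\qquad(\tau_J^*)'=2/b_J+O(w).\tag{13}$$

For $m\ge1$ put
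$$M_m=\ell^*+m(\tau_L^*+\tau_R^*).$$
Then $M_m(0)=0$ and $M_m'=m(S+O(w))$, uniformly in $m$. So $M_m(w)=\mu$ has a unique small root, which satisfies
$$w^{(m)}=\mu/(mS)+O(\mu^2/m^2).$$

On $\mathcal C(w)$, by (F3), $x$ changes sign exactly twice, each time at signed time $\ell^*(w)$ before a corner. Hence $\Gamma_m:=\mathcal C(w^{(m)})$ solves (2). Its period is $(\mu-\ell^*(w^{(m)}))/m=\mu/m+O(\mu^2/m^3)$. Both of its arcs last less than $\mu$, so it is rapid. The orbits $\Gamma_m$ are distinct, because $w^{(m)}$ is strictly decreasing in $m$.

### 5.3 An inequality for a single arc

Define the *amplitude* $w$ of a point of $W$ by $y=w$ if $y>0$, and by $y=-\eta(w)$ if $y<0$. If the point has lag $\ell$, define its *defect* as
$$e=\ell-\ell^*(w).$$
Let $\omega_J$ be the inverse function of $\tau_J^*$.

**Lemma 7.** *Consider a sufficiently small admissible arc of $X^J$, of duration $\tau$. Let its initial and final points have amplitudes $w,w'$ and defects $e,e'$, and put $E=|e|+|e'|$. Then*
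$$|w'-w|\le CE,\qquad 2\omega_J(\tau)=w+w'+o(E),\tag{14}$$
$$(e+e')(w'-w)+\tfrac12b_J(e-e')^2\ge cE^2.\tag{15}$$

*Proof.* It suffices to show that every sequence of admissible arcs shrinking to $0$ has a subsequence along which (14) and (15) hold with some positive constants. Let $\ell,\ell'$ be the lags of the endpoints.

Rescale by $s=\max(w,w')$, and pass to a subsequence with fixed $J$ and convergent endpoints. The limit is an arc of the model, with endpoints in the closure of the model's set $W$.

The rescaled lags converge to those of the model. For example, if $x\ge0$ and $y>0$, the lag is $(y-v)(1/b_L+o(1))$, where $v>0$ solves $\Phi_L(v)=H^L(x,y)$. In rescaled units this converges to
$$\Lambda(x,y)=b_L^{-1}\big[y-(y^{2k}-x/c_L)^{1/(2k)}\big].$$
The other cases are the same. Since $\ell^*(w)=O(w^2)$, the rescaled defects have the same limits as the lags.

*Case 1: the limiting endpoints are not both on $\Sigma$.* We claim that the limit arc satisfies
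$$(\ell+\ell')(w'-w)+\tfrac12b_J(\ell-\ell')^2>0.$$
By the mirror symmetry, take $J=R$, with endpoints $(x,w)$ and $(x',-w')$. Then $\ell$ has the sign of $x$, and $\ell'$ has the sign of $-x'$. Since $x+c_Rw^{2k}=x'+c_Rw'^{2k}$, the difference $w'-w$ has the sign of $x-x'$.

- If $xx'\le0$, then $\ell+\ell'$ and $w'-w$ both have the sign of $x-x'\neq0$.
- If $x,x'<0$, the arc meets $\Sigma$ at ordinates $\pm v$. So $\ell=(v-w)/b_R$ and $\ell'=(w'-v)/b_R$, which gives $\ell+\ell'=(w'-w)/b_R$. Also $\ell<0<\ell'$.
- If $x,x'>0$, then $\ell+\ell'=\Lambda(x,w)-\Lambda(x',w')$. The function $\Lambda$ increases in its first argument and decreases in its second. So $(\ell+\ell')(w'-w)\ge0$. Also $\ell'<0<\ell$.

The claim follows in each case. Along the subsequence we have $E\asymp s$, so (15) holds. The estimates (14) follow from $|w'-w|\le s$ and $\tau=(w+w')/b_J+o(s)$.

*Case 2: both limiting endpoints are on $\Sigma$.* Then $w'/w\to1$, and the rescaled lags tend to $0$. Rescale by $s=w$ instead. Formulas (11) and (12) apply both to our arc and to the $J$-arc of $\mathcal C(w)$, and we subtract them.

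In the original units, by (13), the two arcs compare as follows:

- Their initial ordinates agree, and the moduli of their final ordinates differ by $(1+o(1))(w'-w)$.
- Their initial lags differ by $e$, and their final lags by $e'+o(|w'-w|)$.
- The term $|\ell_+|-|\ell_-|$ vanishes for $\mathcal C(w)$. For our arc, its modulus is at most $|\ell-\ell'|\le|e-e'|+o(|w'-w|)$.

Hence, for some $\vartheta\in[-1,1]$,
$$\frac{a_J}{b_J}(w'-w)=\bar a(e+e')+\vartheta\tilde a(e-e')+o(E+|w'-w|),$$
$$\tau=\tau_J^*(w)+(w'-w)/b_J+o(E+|w'-w|).$$
The first equation gives $|w'-w|\le CE$. The second, together with $\omega_J'=b_J/2+o(1)$, gives the rest of (14).

The left side of (15) is then at least
$$\frac{b_J}{a_J}\Big[\bar a(e+e')^2-|\tilde a|\,|e+e'|\,|e-e'|+\frac{a_J}2(e-e')^2\Big]+o(E^2).$$
The bracket is positive definite when $\tilde a^2<2\bar aa_J$, that is, when
$$(a_L-a_R)^2<4a_J(a_L+a_R).$$
This inequality, for both values of $J$, is exactly the ratio condition in (4). ∎

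### 5.4 A Lyapunov function

Take a rapid solution in the regime (10). Let $w_j$ and $e_j$ be the amplitude and defect of $p(s_j)$, and let $J(j)$ be the type of the arc on $[s_j,s_{j+1}]$.

Put $G_J(\tau)=2\int_0^\tau\omega_J$, so that $G_J''=b_J+o(1)$ almost everywhere. Define
$$\mathcal V_j=\sum_{i=j}^{j+2m-1}G_{J(i)}(\tau_i)+2w_j\ell_j-2\int_0^{w_j}\ell^*.\tag{16}$$
To compute its increment, drop the index $j$ and use primes for $j+1$. By (10),
$$\mathcal V_{j+1}-\mathcal V_j=G_J(\tau+\ell-\ell')-G_J(\tau)+2w'\ell'-2w\ell-2\int_w^{w'}\ell^*.$$
The right side involves only one arc, which is why the estimates below do not depend on $m$.

By (13) and (14), $\ell-\ell'=e-e'+o(E)$. Taylor's formula and (14) then give
$$G_J(\tau+\ell-\ell')-G_J(\tau)=(w+w')(\ell-\ell')+\tfrac12b_J(e-e')^2+o(E^2).$$
Since $\ell^*$ has Lipschitz constant $o(1)$,
$$2\int_w^{w'}\ell^*=\big(\ell^*(w)+\ell^*(w')\big)(w'-w)+o(E^2).$$
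Now use the identity
$$(w+w')(\ell-\ell')+2w'\ell'-2w\ell=(\ell+\ell')(w'-w).$$
Together with (15), it gives, for small $\mu$,
$$\mathcal V_{j+1}-\mathcal V_j=(e+e')(w'-w)+\tfrac12b_J(e-e')^2+o(E^2)\ \ge\ \tfrac c2E^2.\tag{17}$$

**Proof of Theorem 3(a) and (b).** The sequence $\mathcal V_j$ is bounded, so (17) gives $e_j\to0$. By (14),
$$w_{j+1}-w_j\to0,\qquad \tau_j-\tau^*_{J(j)}(w_j)\to0.$$
The second equation in (10) now gives $M_m(w_j)\to\mu$. Hence $w_j\to w^{(m)}$ and $\ell_j\to\ell^*(w^{(m)})$.

On each side of $y=0$, a corner depends continuously on its amplitude and lag. So the solution converges to $\Gamma_m$, which proves (b). In particular, every rapid periodic orbit is some $\Gamma_m$. With Section 5.2, this proves (a).

**Proof of Theorem 3(c).** On $\Gamma_m$, the function $\mathcal V_j$ has a constant value $\mathcal V^*$. Start $\Gamma_m$ at time $\theta_0=0$. Move the last jump of its initial history by an arbitrarily small nonzero amount, so that the switch $s_{2m-1}$ moves by that amount.

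Since $s_0,t_0<\theta_1<s_{2m-1}$, the quantities $w_0$, $\ell_0$ and $s_{2m}=t_0+\mu$ do not change. In $\mathcal V_0$, only $\tau_{2m-2}$ and $\tau_{2m-1}$ change, and they change by opposite amounts. The functions $G_L,G_R$ are strictly convex, and both have derivative $2w^{(m)}$ at the unperturbed durations. Hence $\mathcal V_0>\mathcal V^*$.

Suppose the perturbed solution were rapid with $\nu_j=2m$ for all $j$. By (17), $\mathcal V_j\ge\mathcal V_0>\mathcal V^*$ for all $j$. But the proof of (b) gives $\mathcal V_j\to\mathcal V^*$, a contradiction.

So the perturbed solution either converges to some $\Gamma_{m'}$ with $1\le m'<m$, or is not rapid. In the latter case it becomes clean, by Lemma 5, and its later triggers are more than $\mu$ apart. In neither case does it stay close to $\Gamma_m$. ∎
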